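\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{On Chow Rings of Moduli Spaces of Modules\\ without Conditions on Self-Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
King and Walter gave conditions under which the Chow ring of a complete
nonsingular fine moduli space of modules is generated by Chern classes of
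universal bundles. We show, in any characteristic, that if the Euler form of the
modules is nonzero, then neither nonsingularity nor any condition on endomorphisms
or higher self-extensions need be assumed. The moduli property is needed at only
one point, and the vanishing conditions between distinct modules may fail on a
nilpotent set of pairs. The result is applied to quivers with relations. An example
built from an arbitrary hypersurface shows that the condition on the Euler form
cannot be removed.
\end{abstract}

In \cite{KW} King and Walter, building on work of Ellingsrud and Str\o mme
\cite{ES}, proved that the Chow ring of a complete fine moduli space $M$ of modules
is generated by the Chern classes of the bundles in a universal projective
resolution. They require $\Hom(E,F)$ and $\Ext^{\geq2}(E,F)$ to vanish for
$E\not\cong F$. They also require $M$ to be nonsingular, and every module $E$ to
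satisfy $\Hom(E,E)=k$, $\Ext^1(E,E)\cong T_{[E]}M$ and $\Ext^{\geq 2}(E,E)=0$.
In this paper we show that the first requirement can be weakened, and that the
others can almost entirely be deleted.

Let $S$ be an associative algebra over an algebraically closed field $k$ of any
characteristic. Varieties are reduced and irreducible, and points are closed. Let
$\cU$ be a flat family of left $S$-modules over a variety $M$. We write $E_x$ for
its fiber at $x$, and $\kappa_x\colon T_xM\to\Ext^1_S(E_x,E_x)$ for the
Kodaira--Spencer map. As in \cite{KW}, a \emph{universal projective resolution} is
an exact sequence
\[
0\to\bigoplus_jP_{lj}\otimes\cE_{lj}\to\cdots\to\bigoplus_jP_{0j}\otimes\cE_{0j}\to\cU\to0 .
\]
Here the sums are finite, the $\cE_{ij}$ are vector bundles, the $P_{ij}$ are
projective modules with finite-dimensional spaces of homomorphisms between them, and
the differentials are sections of the bundles
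$\Hom_S(P,P')\otimes\mathcal Hom(\cE,\cE')$. When such a resolution exists, the
Euler form
\[
\chi=\sum_p(-1)^p\dim\Ext^p_S(E_x,E_y)
\]
is independent of $x$ and $y$. Call a pair $(x,y)$ \emph{good} if
$\Ext^p_S(E_x,E_y)=0$ for all $p\neq1$, including $p=0$. Call a closed subset
$B\subset M\times M$ \emph{nilpotent} if for some $\ell$ there is no sequence
$x_0,\dots,x_\ell$ with all $(x_{i-1},x_i)\in B$. Examples are the empty set, and
$D\times D'$ with $D,D'\subset M$ closed and disjoint. A nilpotent set does not
meet the diagonal $\Delta$. The main result is this.

\begin{theorem}\label{main}
Let $M$ be a complete variety of dimension $m\geq1$, possibly singular, and let
$\cU$ be a flat family of $S$-modules over $M$. Assume that

(i)\quad $\cU$ has a universal projective resolution;

(ii)\quad outside some nilpotent closed subset $B\subset M\times M$, every pair of
distinct points is good;

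(iii)\quad there is a nonsingular point $x$ at which $\kappa_x$ is bijective, and
either $\chi\neq0$ or $\Ext^{\geq2}_S(E_x,E_x)=0$.

\noindent Then $M$ is nonsingular, and

(a)\quad the ring $A^*(M)$ is generated over $\mathbb Z$ by the Chern classes of the
$\cE_{ij}$;

(b)\quad numerically trivial cycles on $M$ are rationally trivial, and $A^*(M)$ is
a free abelian group;

(c)\quad for $k=\mathbb C$, the cycle map identifies $A^*(M)$ with the whole of
$H^*(M,\mathbb Z)$.
\end{theorem}

The hypotheses of \cite[Theorem 1]{KW} imply these, with $B=\emptyset$ and
$\chi=1-m$. The second alternative in (iii) serves only to include their case
$m=1$. The main work lies in the following statement, which does not need
completeness.

\begin{theorem}\label{local}
Let $\cU$ be a flat family satisfying (i) and (iii) over a variety $M$ of dimension
$m\geq1$. Assume that all pairs of distinct points in some neighborhood of $\Delta$
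are good. Then

(a)\quad $M$ is nonsingular.

(b)\quad If $\chi\neq0$ and $\kappa_x$ is bijective, then $E=E_x$ has
$\Hom_S(E,E)=k$ and $\Ext^{\geq3}_S(E,E)=0$. Moreover either $\Ext^2_S(E,E)=0$, or
$\Ext^2_S(E,E)\cong k$ and the Yoneda product is a symplectic form on
$\Ext^1_S(E,E)$.
\end{theorem}

Earlier uses of the method start from a nonsingular space and prescribe the
self-extensions. The first alternative in (b) is the setting of \cite{ES},
\cite{KW} and Beauville \cite{B}. The second is that of Markman \cite{M} for sheaves
on symplectic surfaces, and of McGerty and Nevins \cite{MN} for quiver varieties.
Part (b) says that there is no third possibility. The closest antecedent of (a) is
the smoothness criterion of Bridgeland and Maciocia \cite{BM} (see also \cite{BI}).
It concerns families with $\chi=0$, and applies the intersection theorem to a complex
of length at most $m$. No bound on the length is imposed here.

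As an application, let $Q$ be a quiver without oriented cycles and $S=kQ/I$. For an
indivisible dimension vector $\alpha$ and a generic weight $\theta$, King \cite{K}
constructs a projective fine moduli scheme $M_S(\alpha,\theta)$ of $\theta$-stable
modules, with a universal bundle $\cU_i$ for each vertex.

\begin{theorem}\label{quiver}
Let $M$ be a generically reduced irreducible component of $M_S(\alpha,\theta)$, taken
with its reduced structure. Assume that $\chi\neq0$, and that
$\Ext^{\geq2}_S(E,F)=0$ for nonisomorphic modules $E,F$ in $M$. Then $M$ is
nonsingular, and (a), (b), (c) of Theorem \ref{main} hold with the $\cU_i$ in place
of the $\cE_{ij}$.
\end{theorem}

One would like to omit the second half of (iii) altogether. This is impossible.

\begin{theorem}\label{hyper}
Let $X\subset\mathbb P^n$, $n\geq2$, be any reduced irreducible hypersurface of
degree at least $2$. Then $X$ is a fine moduli space of modules over a
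finite-dimensional algebra $S$, the universal family satisfies (i), and
$\Ext^p_S(E_x,E_y)=0$ for all $p$ whenever $x\neq y$.
\end{theorem}

Here (ii) holds with $B=\emptyset$ and every $\kappa_x$ is bijective, but $\chi=0$.
The variety $X$ may be singular. It may also be a smooth plane cubic, whose Chow ring
is not finitely generated.

In the first section we deduce Theorem \ref{main} from Theorem \ref{local}(a) and a
local normal form for the complex computing $\Ext$. The normal form is proved in the
second section, and Theorem \ref{local} in the third. The fourth section contains
Theorem \ref{quiver} and some families not covered by \cite{KW}. The fifth contains
Theorem \ref{hyper}.

\section{Proof of the Main Theorem}

As in \cite{KW}, the aim is to decompose the diagonal and apply the following result.

\begin{theorem}[{\cite[Theorem 2.1]{ES}}]\label{es}
Let $M$ be a complete nonsingular variety such that
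$[\Delta]=\sum_i a_i\times b_i$ in $A^*(M\times M)$, with $a_i,b_i\in A^*(M)$. Then
the $a_i$ span $A^*(M)$ over $\mathbb Z$, and (b) and (c) of Theorem \ref{main} hold.
\end{theorem}

Let $\mathcal P$ be the universal projective resolution, and put
$\cL=\mathcal Hom_S(p_1^*\mathcal P,p_2^*\mathcal P)$. This is a bounded complex of
vector bundles on $M\times M$ whose terms are direct sums of bundles
$p_1^*\cE_{ij}^\vee\otimes p_2^*\cE_{i'j'}$. Its fiber $\cL(x,y)$ has cohomology
$\Ext^*_S(E_x,E_y)$.

For $\eps\in\{0,1\}$ let $\cN_\eps$ be the complex
\[
\cO\xrightarrow{\ s\ }\cO^m\xrightarrow{\ \langle s,-\rangle\ }\cO^{\eps}
\]
in degrees $0,1,2$ on $\mathbb A^m$, where $s=(s_1,\dots,s_m)$ is the vector of
coordinates. The second map is present only for $\eps=1$. In that case $m$ is even
and $\langle\ ,\ \rangle$ is the standard symplectic form. A complex is called
\emph{split} if it is a direct sum of shifts of $\cO\xrightarrow{1}\cO$.

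\begin{proposition}\label{normal}
Under the hypotheses of Theorem \ref{local}, let $x$ be a point as in (iii). Then
there are $\eps\in\{0,1\}$, an open neighborhood $Y^\circ$ of $(x,x)$, and a smooth
morphism $s\colon Y^\circ\to\mathbb A^m$ with $s^{-1}(0)=\Delta\cap Y^\circ$, such
that $\cL|_{Y^\circ}$ is the direct sum of $s^*\cN_\eps$ and a split complex. In
particular $\dim\Ext^1_S(E_y,E_z)=m-1-\eps$ for every good pair $(y,z)$.
\end{proposition}

We also use localized Chern classes \cite{St}. Let $\mathcal G$ be a bounded complex
of vector bundles on a variety $Y$. Suppose that outside a closed set $Z$ it is
quasi-isomorphic to a bundle of rank less than $m$ in degree $0$. Then there is a
class $c_m^Z(\mathcal G)\in A_{\dim Y-m}(Z)$ which maps to $c_m(\mathcal G)\cap[Y]$,
depends only on the quasi-isomorphism class of $\mathcal G$, and commutes with flat
pullback.

\paragraph{Proof of Theorem \ref{main}.}
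Theorem \ref{local}(a) shows that $M$ is nonsingular. Put $Y=(M\times M)\setminus B$.
On $Y\setminus\Delta$ the complex $\cL[1]$ is quasi-isomorphic to a bundle of rank
$m-1-\eps$. So $c_m^\Delta(\cL[1])=\nu[\Delta]$ for an integer $\nu$, and by
Proposition \ref{normal} we may compute $\nu$ from $\cN_\eps$. Now $\cN_\eps$ extends
to a complex $\cO(-1)\to\cO^m\to\cO(1)^\eps$ on $\mathbb P^m$, whose fibers away from
the origin have cohomology only in degree $1$. Hence $\nu$ is the coefficient of
$h^m$ in
\[
(1-h)^{-1}(1+h)^{-\eps},
\]
which is $1$ in both cases. (For $\eps=0$ this is the Porteous computation of
\cite{ES}, and for $\eps=1$ it recovers \cite[Lemma 4]{M}.) By excision,
\[
c:=c_m(-[\cL])=[\Delta]+z\quad\text{in }A^m(M\times M),
\]
with $z$ supported on $B$.

Regard these classes as correspondences. The $\ell$-fold composite $z^\ell$ is the
pushforward of an intersection product on $M^{\ell+1}$ supported on the set of
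sequences with all $(x_{i-1},x_i)\in B$. This set is empty, so $z^\ell=0$. Thus $c$
has the inverse $w=\sum_{j<\ell}(-z)^j$. The form of the terms of $\cL$ gives
$c=\sum a_i\times b_i$, where the $a_i$ and $b_i$ are integral polynomials in the
Chern classes of the $\cE_{ij}$. Following $c$ by $w$, we obtain
$[\Delta]=\sum a_i\times w_*(b_i)$. Theorem \ref{es} now gives (a), (b) and (c).
\hfill$\Box$

\section{Self-Extensions}\label{self}

In this section we prove Proposition \ref{normal}. We use twice a dimension count in
the spirit of the generalized principal ideal theorem \cite{EE}.

\begin{lemma}\label{count}
Let $N$ be a variety of dimension $m$, and $s\colon N\to k^m$ a morphism with
$s(x)=0$. If $W\subset N\times k^m$ is a closed subvariety of dimension greater than
$m$ containing $(x,0)$, then $(y,s(y))\in W$ for some $y\neq x$.
\end{lemma}

\begin{proof}
The graph of $s$ is defined by $m$ equations, so it meets $W$ in positive dimension
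at $(x,0)$. It has only one point over $x$.
\end{proof}

Recall also that if an $a\times b$ matrix of functions, with $a\geq b\geq1$, has rank
less than $b$ somewhere, then it does so in codimension at most $a-b+1$.

Near a given point, a bounded complex of vector bundles is the direct sum of a split
complex and a \emph{minimal} one, whose differentials vanish at the point. Put
$H^p=\Ext^p_S(E_x,E_x)$. Let $\cA$ and $\cA'$ be the minimal summands of $\cL(x,-)$
and $\cL(-,x)$ on a small nonsingular neighborhood $N$ of $x$. Both have terms
$H^p\otimes\cO_N$. The derivative of their differentials along $v\in T_xM$ is the
connecting map of the first-order deformation defined by $v$. Up to sign it is
therefore Yoneda multiplication by $\kappa_x(v)$ (compare the derivative complex of
\cite{GL}). Over $U=N\setminus\{x\}$ the fibers of both complexes have cohomology
only in degree $1$, of dimension $r=-\chi$. Note that $\dim H^1=m$.

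\paragraph{Proof of Proposition \ref{normal}.}
\emph{Step 1: $H^0=k$.} The map $\cA^0\to\cA^1$ vanishes at $x$ and is injective on
the fibers over $U$. The codimension bound gives $m\leq m-\dim H^0+1$.

\emph{Step 2: $H^p=0$ for $p\geq3$.} Otherwise let $p\geq3$ be the largest degree
with $H^p\neq0$. By (iii) we then have $\chi\neq0$, so $r\geq1$. Composition of
homomorphisms, followed by a projection of $\cL(x,x)$ onto its cohomology, gives a
map of complexes
\[
\mu\colon\cA'\otimes\cA\longrightarrow H^*\otimes\cO_N .
\]
The target has zero differential, and $\mu$ is the Yoneda product at $x$. Let $1$ be
the section of $\cA'^0$ given by the identity of $E_x$, and put $s=d(1)$. Over $U$
the kernel $\mathcal Z$ of $\cA'^1\to\cA'^2$ is a subbundle of $H^1\otimes\cO_U$ of
rank $r+1$ containing $s$.

If $\xi$ is a local section of $\mathcal Z$, then $\mu(\xi\otimes-)$ vanishes on
$d\cA^{p-2}$. Since $p-1\geq2$, the sequence
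$\cA^{p-2}\to\cA^{p-1}\to\cA^p\to0$ is exact over $U$. So there is a unique
homomorphism $\beta\colon\mathcal Z\to\operatorname{End}(H^p)\otimes\cO_U$ with
\[
\mu(\xi\otimes a)=\beta(\xi)(da)\qquad\text{for }a\in\cA^{p-1}.
\]
Applying $\mu$ to $d(1\otimes a)=s\otimes a+1\otimes da$ shows that
$\beta(s)=-\mu(1\otimes-)$. This extends over $x$, where it equals $-\mathrm{id}$.
Let $\rho\colon\mathcal Z\to\cO_U$ be a diagonal matrix entry of $\beta$. After
shrinking $N$, the function $\rho(s)$ is nowhere zero. Thus $V=\ker\rho$ is a
subbundle of rank $r$, and $s(y)\notin V(y)$ for all $y\in U$. But the closure of $V$
in $N\times H^1$ has dimension $m+r>m$ and contains $(x,0)$. This contradicts Lemma
\ref{count}.

\emph{Step 3: the normal form.} The map $\cA^1\to\cA^2$ vanishes at $x$ and is
surjective over $U$. The codimension bound gives $\eps:=\dim H^2\leq1$. So on a
neighborhood $Y^\circ$ of $(x,x)$ the minimal summand of $\cL$ has the form
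\[
\cO\xrightarrow{\ s\ }\cO^m\xrightarrow{\ g\ }\cO^\eps .
\]
The identity of $\mathcal P$ is a cocycle of $\cL|_\Delta$ which generates the first
term near $(x,x)$. Hence $s$ vanishes on $\Delta$. Its derivative along
$\{x\}\times M$ is $\pm\kappa_x$. After shrinking $Y^\circ$, the morphism $s$ is
therefore smooth with zero scheme $\Delta\cap Y^\circ$. This settles the case
$\eps=0$.

Let $\eps=1$. The $s_i$ form a regular sequence and $\sum g_is_i=0$, so $g=\Theta s$
near $(x,x)$ for an alternating matrix $\Theta$. Restrict to $\{x\}\times N$, and
suppose that $\Theta(x)v_0=0$ with $v_0\neq0$. Since $v^{\mathsf T}\Theta v=0$, the
set $\{(y,v):\Theta(y)v=0\}$ is defined by $m-1$ equations near $(x,v_0)$. So it has
a component of dimension greater than $m$ through this point. That component is
stable under scaling $v$, and therefore contains $(x,0)$. By Lemma \ref{count} we
have $g(y)=0$ for some $y\neq x$, which is false. Hence $\Theta$ is invertible at
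$(x,x)$, and $m$ is even. Over the local ring, a change of basis of $\cO^m$ brings
$\Theta$ to the standard symplectic form. \hfill$\Box$

\section{Nonsingularity}

In this section we prove Theorem \ref{local}. The idea is that $\cL$ provides the
diagonal with a cycle class even at singular points of $M$, and that such a class
cannot exist on a singular variety.

If $u_1,\dots,u_m$ are local equations of $\Delta$ at a nonsingular point, then the
\emph{fundamental class} of $\Delta$ there is the local cohomology class of
$du_1\wedge\dots\wedge du_m/u_1\cdots u_m$. Throughout, $\Omega^m$ denotes K\"ahler
forms.

\begin{proposition}\label{class}
Let $X$ be an affine variety of dimension $m\geq 1$. Suppose that some
$\delta\in H^m_\Delta(X\times X,\Omega^m_{X\times X})$ agrees, up to sign, with the
fundamental class along a dense open subset of $\Delta$. Then $X$ is nonsingular.
\end{proposition}

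To construct $\delta$ we use the Zariski sheaf $\cK_m$ of Milnor $K$-groups. It is
functorial for all $k$-schemes and has a natural map
$d\log\colon\cK_m\to\Omega^m$. On a nonsingular variety $Y$ it has a Gersten
resolution \cite{Ke}. Consequently $H^m(Y,\cK_m)=A^m(Y)$, and
$H^m_D(Y,\cK_m)=\mathbb Z$ for an irreducible closed subset $D$ of codimension $m$.
Where $D$ is nonsingular with equations $u_i$, a generator is the \v Cech class of
the symbol $\{u_1,\dots,u_m\}$. Moreover pullback along an affine bundle is an
isomorphism on $H^*(-,\cK_m)$ for nonsingular varieties \cite[Proposition 8.6]{R}.

\paragraph{Proof of Theorem \ref{local}.}
Let $X\subset M$ be any nonempty affine open set over which the $\cE_{ij}$ are
trivial. Let $Y\subset X\times X$ be a neighborhood of the diagonal in which all
pairs of distinct points are good. Then $\cL|_Y$ is a family of differentials on a
fixed graded vector space $L$. The differentials on $L$ with cohomology only in degree
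$1$ form a single orbit $\cV$ of $\prod GL(L^p)$, which is a nonsingular variety.
We obtain a morphism $\varphi\colon Y\setminus\Delta\to\cV$.

Let $\cV'$ consist of the pairs $(d,h)$, where $d\in\cV$ and
$h\colon L^{\rm ev}\to L^{\rm odd}$ has degree $-1$ and satisfies $dhd=d$ on
$L^{\rm odd}$. It is an affine bundle over $\cV$. The map
$d+h\colon L^{\rm ev}\to L^{\rm odd}$ is injective. Indeed, let $v_p$ be the highest
nonzero component of an element of its kernel. Then $dv_p=0$, so $v_p$ is a boundary
and $v_p=dhv_p$. But $hv_p=-dv_{p-2}$, whence $v_p=0$.

Take $\eps$ as in Proposition \ref{normal}. Put
$T=\Hom(L^{\rm ev},L^{\rm odd}\oplus k^\eps)$, and let $D\subset T$ be the set of
noninjective maps. Since $\dim L^{\rm odd}+\eps-\dim L^{\rm ev}=m-1$, the set $D$ is
irreducible of codimension $m$. We have a morphism
\[
\psi\colon\cV'\to T\setminus D,\qquad (d,h)\mapsto(d+h,0).
\]
As $A^m(T)=0$, there is a class $\tau_0\in H^{m-1}(T\setminus D,\cK_m)$ whose
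boundary generates $H^m_D(T,\cK_m)$. The class $\psi^*\tau_0$ descends to a class
$\tau$ on $\cV$. Define
\[
\delta=d\log(\partial\varphi^*\tau)\in H^m_\Delta(Y,\Omega^m)=H^m_\Delta(X\times X,\Omega^m).
\]

We compute $\delta$ on the open set $Y^\circ$ of Proposition \ref{normal}. We may
replace $Y^\circ$ by $Y^\circ\cap Y$, which still meets $\Delta$. Let $h_0$ be the
obvious contraction of the split summand. Let $\psi_1\colon Y^\circ\to T$ be given by
the isomorphism $d+h_0$ on that summand, and on the other summand by
\[
\cO\oplus\cO^\eps\to\cO^m\oplus\cO^\eps,\qquad(a,b)\mapsto(as,b).
\]
Along $\Delta$ the map $\psi_1$ has corank one, so it meets $D$ in nonsingular
points. Local equations of $D$ pull back to generators of the ideal $(s)$. Thus
$\partial\psi_1^*\tau_0$ generates $H^m_\Delta(Y^\circ,\cK_m)$.

It remains to see that $\varphi^*\tau=\psi_1^*\tau_0$ on $Y^\circ\setminus\Delta$.
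If $\eps=0$, then $h_0$ lifts $\varphi$ to $\cV'$, and the composite with $\psi$ is
$\psi_1$. If $\eps=1$, pass to the affine bundle over $Y^\circ\setminus\Delta$ of
vectors $v$ with $\langle s,v\rangle=1$. There $h_0$ and $b\mapsto bv$ together lift
$\varphi$ to $\cV'$. The maps
\[
(a,b)\mapsto(as+tbv,\ (1-t)b),\qquad t\in\mathbb A^1,
\]
are all injective. They join the composite of this lift with $\psi$ to $\psi_1$, so
the two classes agree by homotopy invariance.

Hence $\delta$ is generically the fundamental class up to sign, and $X$ is
nonsingular by Proposition \ref{class}. This proves (a). If $\chi\neq0$, then
\S\ref{self} now applies at every point where $\kappa_x$ is bijective. The Yoneda
product on $H^1$ is given by the derivative of $g$, that is, by $\pm\Theta(x,x)$.
This proves (b). \hfill$\Box$

\medskip
For Proposition \ref{class} we need an auxiliary lemma. For a normal affine variety
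with coordinate ring $R$, write $\omega_R$ for the module of $m$-forms regular on the
nonsingular locus. The lemma is a variant of a theorem of Kunz and Waldi \cite{KuW}
on Cohen--Macaulay varieties in characteristic zero (see also \cite{J}). Its first
step follows the proof of Skoda's theorem for test ideals \cite{HT}.

\begin{lemma}\label{kaehler}
If $R$ is normal and $\Omega^m_R\to\omega_R$ is surjective, then $R$ is regular.
\end{lemma}

\begin{proof}
The hypotheses, and the existence of a singular point, persist on the general
geometric fibers of a model over a finitely generated $\mathbb Z$-algebra. So we may
assume that $k$ has characteristic $p>0$. Localize at a point, with maximal ideal
$\fm$, and write $\omega=\omega_R$. Choose $J=(f_1,\dots,f_m)$ and $c$ such that
$\fm^{j+c}\subset J^j$ for all $j$.

Let $q$ be a power of $p$, and let $C_q$ be the corresponding iterate of the Cartier
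operator on rational $m$-forms. It preserves $\omega$, and satisfies
\[
C_q(g^q\eta)=g\,C_q(\eta),\qquad
C_q\big((g_1\cdots g_m)^{q-1}dg_1\wedge\dots\wedge dg_m\big)=dg_1\wedge\dots\wedge dg_m .
\]
By hypothesis $\omega$ is generated by forms $dg_1\wedge\dots\wedge dg_m$ with
$g_i\in\fm$. Hence
\begin{equation}\label{cartier}
\omega=C_q(\fm^{m(q-1)}\omega).
\end{equation}
Put $J^{[q]}=(f_1^q,\dots,f_m^q)$. For $q>c$ we have
$\fm^{m(q-1)+q}\subset J^{m(q-1)+1}\subset J^{[q]}$. So (\ref{cartier}) gives
$\fm\omega\subset C_q(J^{[q]}\omega)\subset J\omega$, that is, $\fm\omega=J\omega$.

We may therefore replace $\fm$ by $J$ in (\ref{cartier}). With $f=f_1\cdots f_m$ we
have $J^{m(q-1)}\subset(f^{q-1})+J^{[q]}$. It follows that
$\eta\mapsto C_q(f^{q-1}\eta)$ induces a surjective semilinear endomorphism of the
finite-dimensional space $\omega/J\omega$. This endomorphism is then injective, so
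\begin{equation}\label{inj}
f^{q-1}\eta\in J^{[q]}\omega\quad\Longrightarrow\quad\eta\in J\omega .
\end{equation}

Now complete, and put $A=k[[f_1,\dots,f_m]]$. Lifts $\eta_i$ of a basis of
$\omega/J\omega$ generate $\widehat\omega$ over $A$. Suppose that
$\sum a_i\eta_i=0$ is a nontrivial relation. Choose a monomial $\prod f_j^{\nu_j}$ of
least degree occurring in the $a_i$, with coefficient $c_i\in k$ in $a_i$. For large
$q$, multiplying the relation by $\prod f_j^{q-1-\nu_j}$ gives
$f^{q-1}\sum c_i\eta_i\in J^{[q]}\widehat\omega$, contrary to (\ref{inj}). So
$\widehat\omega\cong\Hom_A(\widehat R,A)$ is free over $A$.

Being normal, $\widehat R$ is reflexive over $A$, and hence free as well. Therefore
$\omega/J\omega\cong\Hom_k(R/J,k)$ is a faithful $R/J$-module. It is killed by $\fm$,
so $\fm=J$.
\end{proof}

\paragraph{Proof of Proposition \ref{class}.}
Write $X=\operatorname{Spec}R$. Choose a generically \'etale Noether normalization
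$A=k[t_1,\dots,t_m]\subset R$. Let $F$ be the fraction field of $R$, let $\Tr$ be
its trace to the fraction field of $A$, and put $dt=dt_1\wedge\dots\wedge dt_m$. If
$R'$ is the normalization of $R$, then by the theory of the different
\begin{equation}\label{diff}
\omega_{R'}=\{g\,dt: g\in F,\ \Tr(gR')\subset A\}.
\end{equation}

Let $I$ be the ideal generated by the elements $u_i=t_i\otimes1-1\otimes t_i$. Given
$R$-modules $N,N'$ and an $A$-linear map $\lambda\colon N\to A$, define
\[
\Res_\lambda\colon H^m_\Delta(N\otimes_kN')\to H^m_I(N\otimes_kN')
\xrightarrow{\lambda\otimes1}H^m_I(A\otimes_kN')\to N'.
\]
Here $A\otimes_kN'=N'[u_1,\dots,u_m]$, and the last map takes the coefficient of
$1/u_1\cdots u_m$. This construction is compatible with inverting a nonzero element
of $A$ in both factors. Let
\[
\delta'\in H^m_\Delta(\Omega^m_R\otimes_kR),\qquad
\delta''\in H^m_\Delta(R\otimes_k\Omega^m_R)
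\]
be the two extreme K\"unneth components of $\delta$.

After inverting a suitable element of $A$, the algebra $R$ is \'etale over $A$ and
$\pm\delta$ is the fundamental class. The diagonal is then cut out in
$R\otimes_AR$ by the idempotent $1-e$, where $e=\sum b_i^*\otimes b_i$ for bases
dual under the trace. The images of $\delta'$ and $\delta''$ in $H^m_I$ become
\[
\pm\frac{e\,(dt\otimes1)}{u_1\cdots u_m}\qquad\text{and}\qquad
\pm\frac{e\,(1\otimes dt)}{u_1\cdots u_m}.
\]
We use the identity $\sum\Tr(gb_i^*)b_i=g$ twice.

First let $g\in R'$. By (\ref{diff}), the formula $\lambda(\eta)=\Tr(g\eta/dt)$
defines a map $\Omega^m_R\to A$. The element $\Res_\lambda(\delta')$ of $R$ equals
$\pm g$. So $R$ is normal.

Next let $g\,dt\in\omega_R$. By (\ref{diff}), the formula $\lambda(b)=\Tr(gb)$ defines
a map $R\to A$. The element $\Res_\lambda(\delta'')$ of $\Omega^m_R$ maps to
$\pm g\,dt$. So $\Omega^m_R\to\omega_R$ is surjective, and Lemma \ref{kaehler}
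applies. \hfill$\Box$

\section{Quivers with Relations}\label{reps}

In this section $S=kQ/I$, where $Q$ has no oriented cycles. Let $\Sigma$ be the span
of the vertex idempotents $e_i$, and let $\mathfrak r$ be the radical. Any flat family
$\cU$ of finite-dimensional modules has the normalized bar resolution, with terms
$S\otimes_\Sigma\mathfrak r^{\otimes_\Sigma p}\otimes_\Sigma\cU$. These vanish for
large $p$ and are direct sums of modules $Se_j\otimes\cU_i$, where $\cU_i=e_i\cU$.
So (i) always holds, with the $\cU_i$ as the bundles $\cE_{ij}$.

\paragraph{Proof of Theorem \ref{quiver}.}
We may assume that $\dim M\geq1$. There are no nonzero homomorphisms between
nonisomorphic $\theta$-stable modules, so (ii) holds with $B=\emptyset$. Near a
general point $x$ of $M$, the moduli scheme is nonsingular and coincides with $M$.
Thus $\kappa_x$ is bijective, and (iii) holds. Apply Theorem \ref{main}.
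\hfill$\Box$

\paragraph{Examples.}
The following construction gives families which satisfy the hypotheses of Theorem
\ref{main} but not those of \cite{KW}. Start with a family over $M$, for an algebra
$S_0$ as above, which satisfies the hypotheses of \cite{KW}. Suppose that $\cU_u$ and
$\cU_w$ are line bundles, and that a path $\gamma$ from $u$ to $w$ acts with zero
divisor $D+D'$, where $D$ and $D'$ are effective and nonzero. Form $S$ by adjoining a
vertex $v$, arrows $\sigma\colon u\to v$ and $\sigma'\colon v\to w$, and the relation
$\sigma'\sigma=\gamma$. Extend the family by $\cU_v=\cU_u(D)$, so that $\sigma$
vanishes on $D$ and $\sigma'$ on $D'$.

Put $e=1-e_v$. Then $eSe=S_0$, and $Se$ is a projective right $S_0$-module. For an
$S$-module $E$, the cone of $Se\otimes_{S_0}eE\to E$ is the tensor product of the
simple module $S_v$ with the complex $\sigma\colon e_uE\to e_vE$. Also
$0\to Se_w\to Se_v\to S_v\to0$ is exact. Therefore
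\[
\Ext^*_S(E_x,E_y)=\Ext^*_{S_0}(eE_x,eE_y)\qquad\text{unless }(x,y)\in D\times D'.
\]
For $(x,y)\in D\times D'$ there is a nonzero map $E_x\to S_v\to E_y$. If $D$ and $D'$
are disjoint, Theorem \ref{main} applies with $B=D\times D'$, although there are
homomorphisms between distinct modules. If $M$ is a curve and $D=D'$ is a point, it
applies with $B=\emptyset$, although the module at that point is decomposable.

Both cases occur for the quiver
$\bullet\rightrightarrows\bullet\rightrightarrows\bullet$ with arrows $a_1,b_1$ and
$a_2,b_2$ and the relation $a_2b_1=b_2a_1$. Take $M=\mathbb P^1$ with the bundles
$\cO,\cO(1),\cO(2)$, and $\gamma=a_2b_1$ or $\gamma=a_2a_1$.

\section{Hypersurfaces}

In this section we show that the remaining clause of (iii) is needed.

\paragraph{Proof of Theorem \ref{hyper}.}
Let $P=k[x_0,\dots,x_n]$, and let $f\in P$ be the equation of $X$, of degree $d$. Let
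$\Lambda$ be the path algebra over $P$ of the quiver with arrows $a\colon1\to2$ and
$b\colon2\to1$, modulo the relation $ba=fe_1$. Grade it by $\deg a=1$ and
$\deg b=d-1$. It is free over the central subring $P$, with basis $e_1,e_2,a,b,ab$.

For $x\in X$ let $I_x\subset P$ be the homogeneous ideal of $x$. Let $G_x$ be the
graded $\Lambda$-module $P/I_x$, on which $e_2$, $a$ and $b$ act as zero. Put
$Q_i=\Lambda e_i/I_x\Lambda e_i$. Since $f\in I_x$, right multiplication by $b$ and
by $a$ gives an exact sequence
\[
0\to Q_1(-d)\to Q_2(-1)\to Q_1\to G_x\to0 .
\]
Each $Q_i$ is resolved by the Koszul complex of $\Lambda e_i$ on $n$ linear forms
generating $I_x$. So $G_x$ has a finite projective resolution with generators in
degrees $0,\dots,n+d$.

Now compute $\Ext$ in the category of graded modules. We have
$\Ext^*(Q_2(-1),G_y)=0$, because $e_2G_y=0$. For $j\geq0$, the groups
$\Ext^*(Q_1(-j),G_y)$ are the cohomology of the Koszul complex of the $n$ linear forms
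evaluated at $y$. This complex is exact for $y\neq x$. Hence $\Ext^*(G_x,G_y)=0$ for
$y\neq x$.

Graded $\Lambda$-modules concentrated in degrees $0,\dots,n+d$ are the modules over an
algebra $S=kQ/I$, where $Q$ has vertices $(i,j)$, with $i=1,2$ and $0\leq j\leq n+d$,
and has no oriented cycles. Let $E_x$ be the truncation of $G_x$ to these degrees.
Truncating the resolution above gives a projective resolution of $E_x$ and does not
change the complex computing $\Ext$. So $\Ext^*_S(E_x,E_y)=0$ for $x\neq y$.
Condition (i) holds by \S\ref{reps}.

Finally, consider a flat family over a scheme $Z$ whose fibers are modules $E_x$. It
consists of line bundles $\mathcal M_0,\dots,\mathcal M_{n+d}$ and surjections
$P_1\otimes\mathcal M_j\to\mathcal M_{j+1}$. Since the variables commute, all these
surjections define the same morphism $Z\to\mathbb P^n$. The relation $ba=fe_1$ says
that this morphism factors through $X$. Up to a twist by $\mathcal M_0$, the family
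is then the pullback of the family $(\cO_X(j))_j$. So $X$ is a fine moduli space.
\hfill$\Box$

\paragraph{Remark.}
In (ii) it is not enough to ask that $B$ be disjoint from the diagonal, although that
suffices for nonsingularity. Take the quiver with three vertices in a row and two
triple arrows, and impose three general quadratic relations. The modules of dimension
vector $(1,1,1)$ generated at the first vertex are parametrized by a transverse
intersection $M$ of three divisors of type $(1,1)$ in
$\mathbb P^2\times\mathbb P^2$. This is a curve of genus one, so (a) fails. Yet there
are no homomorphisms between distinct modules, and $\Ext^{\geq3}$ vanishes. The group
$\Ext^2_S(E_x,E_x)$ is the cokernel of the Jacobian matrix of the three equations, and
so it vanishes too. Thus (i) and (iii) hold, and the pairs of distinct points which are
not good form a closed set disjoint from $\Delta$.

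\end{document}
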